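# The constant in von Neumann's inequality for commuting row contractive matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Commuting row contractions of $n\times n$ matrices satisfy von Neumann's inequality over the ball of $\mathbb C^d$ up to a constant $C_{d,n}$. We show that for every $d$ this constant has exact order $n^{(d-1)/2d}$. When $d$ varies with $n$, it is polynomially bounded precisely when $d=O(\log n)$. Applications are given to similarity and to interpolation in the ball.

**Contents**

Introduction

1. Defect operators and dilations
2. Resolvent integrals
3. Trace and rank
4. Boundary estimates
5. The von Neumann inequality
6. Applications: similarity and interpolation
7. Examples

References

## Introduction

Let $T=(T_1,\dots,T_d)$ be commuting operators on a Hilbert space $H$ with
$$T_1T_1^*+\dots+T_dT_d^*\le \mathbf 1 .$$
Such a tuple is called a *$d$-contraction*, or a commuting row contraction. For a polynomial $p$, or a matrix of polynomials, let $\|p\|_\infty$ be the supremum norm over the unit ball $B_d\subseteq\mathbb C^d$. When $d=1$, von Neumann's inequality says that $\|p(T)\|\le\|p\|_\infty$. When $d\ge2$, Drury [7] and Arveson [3] showed that the ratio of the two sides is unbounded.

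The matrix case is more delicate. Let $C_{d,n}$ be the least constant such that
$$\|p(T)\|\le C_{d,n}\|p\|_\infty \tag{0.1}$$
for all polynomials $p$ and all $d$-contractions on spaces of dimension at most $n$. Hartz, Richter and Shalit [9] proved that $C_{d,n}$ is finite, and bounded in $d$ for fixed $n$. The case $n=3$ was studied further by Lin and Wang [10].

The rate of growth was left open. For fixed $d\ge2$, the upper bound in [9] is exponential in $n$ and the lower bound has order $n^{1/8}$. These are the best earlier bounds known to us. The following two results determine the rate.

**Theorem A.** *Let $T$ be a $d$-contraction on a space of dimension $n$. For every matrix $P$ of polynomials,*
$$\|P(T)\|\le (d+2)^2\,2^d\,n^{\frac{d-1}{2d}}\,\|P\|_\infty .$$

**Theorem B.** *For all $d,n\ge1$ we have $C_{d,n}\ge 2^{-d}\sqrt{\pi/d}\;n^{\frac{d-1}{2d}}$.*

Thus the constant for commuting pairs has order $n^{1/4}$, and the constant for triples has order $n^{1/3}$. Since the exponents increase to $1/2$, one might expect a bound of order $\sqrt n$ in all dimensions. In fact no power of $n$ will do, and the transition can be located exactly.

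**Theorem C.** *Let $d(n)$ be a sequence of positive integers. Then $C_{d(n),n}$ is bounded by a polynomial in $n$ if, and only if, $d(n)=O(\log n)$.*

Theorem A is proved in section 5, and Theorems B and C in section 7. We do not determine the growth of $\sup_dC_{d,n}$. The bounds we obtain for it are given at the end of the paper.

We use the setting of Arveson's work on the curvature invariant [4], and our method resembles his. Put
$$T(z)=\bar z_1T_1+\dots+\bar z_dT_d,\qquad \phi(X)=\sum_i T_iXT_i^*,\qquad \Delta=(\mathbf 1-\phi(\mathbf 1))^{1/2}.$$
Arveson integrates the trace of a product of resolvents of $T(z)$ and defect operators. By passing to the Hardy space of the sphere, he evaluates this integral in terms of the *trace* of the telescoping sum $\sum_k\phi^k(\Delta^2)$. The *rank* of a partial sum is the dimension of a piece of an algebraic module. Comparing trace with rank then bounds curvature by Euler characteristic.

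Both invariants vanish when $H$ is finite dimensional, but a similar comparison is useful there. We split the telescoping sum into two equal factors, and estimate a resolvent integral by one trace and one rank. To state the result, let $v$ be normalized volume on $B_d$ and put $d\tau=(1-|z|^2)^{-d-1}dv$. For $\eta\in H$ let
$$M_\eta=\{p(T_1^*,\dots,T_d^*)\eta:\ p\in\mathbb C[z_1,\dots,z_d]\}.$$

**Theorem D.** *Suppose that $H$ is finite dimensional and $\|\phi(\mathbf 1)\|<1$. For a unit vector $\eta$, the function*
$$h(z)=(1-|z|^2)^{d+1/2}\,\|\Delta(\mathbf 1-T(z)^*)^{-d-1}\eta\|$$
*satisfies*
$$\int h^2\,d\tau\le1,\qquad \int h\,d\tau\le 2^d\sqrt{\pi(d+1)/2}\;(\dim M_\eta)^{1/2}.$$

The exponent in Theorem A arises by interpolating between these two estimates. Theorem D is an operator form of the Bernstein inequalities for rational functions of Peller [15] and Pekarskii [14]. Its proof borrows Peller's idea of testing a Hankel operator of finite rank against powers of the Cauchy kernel; for Hankel operators on the ball see [8].

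Let $H^2$ be the Drury–Arveson space, whose reproducing kernel is $(1-\langle z,w\rangle)^{-1}$. Its multipliers form a proper subalgebra of $H^\infty(B_d)$ when $d\ge2$. In section 6 we measure how far apart the two algebras are on finite sets.

**Theorem E.** *Let $f\in H^\infty(B_d)$ and let $\Lambda\subseteq B_d$ have $n$ points. Then $f$ agrees on $\Lambda$ with a multiplier of $H^2$ of norm at most $(d+2)^22^dn^{(d-1)/2d}\|f\|_\infty$. For each $d$, the order of growth in $n$ is best possible.*

The argument applies equally to the kernels $(1-\langle z,w\rangle)^{-a}$, whose $n$-point multiplier norms were studied in [2] and [9]. We therefore carry the parameter $a$ throughout. The corresponding tuples are those of *order $a$*, defined in section 1.

**Theorem F.** *Fix $d$ and $0<a\le d$. The least constant in (0.1) for tuples of order $a$, on spaces of dimension at most $n$, lies between two positive multiples of $n^{(d-a)/2d}$. The same is true for matrices of polynomials.*

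## 1. Defect operators and dilations

In sections 1 through 5, $H$ is finite dimensional and $T$ is a commuting $d$-tuple whose joint eigenvalues lie in $B_d$. We fix $0<a\le d$. By commutativity,
$$\phi^k(X)=\sum_{|\alpha|=k}\frac{k!}{\alpha!}\,T^\alpha XT^{*\alpha}. \tag{1.1}$$

Triangularize $T$, and rescale the basis to make the off-diagonal entries small. This shows that $T$ is similar to a tuple with $\|\sum T_iT_i^*\|<1$. Hence $\|\phi^k\|$ and $\sup_{|z|\le1}\|T(z)^k\|$ decay geometrically.

For real $t$ define $[t]_k$ by $(1-x)^{-t}=\sum_k[t]_kx^k$. For $t>0$ we have
$$[t]_k=\frac{\Gamma(t+k)}{k!\,\Gamma(t)}\asymp(k+1)^{t-1}.$$
The series
$$R_t(z)=\sum_k[t]_k\,T(z)^k,\qquad (1-\phi)^{-t}=\sum_k[t]_k\,\phi^k$$
converge, the first uniformly near $\overline{B_d}$, and both obey the law of exponents. For $t>0$ the map $(1-\phi)^{-t}$ is positive.

**Definition 1.2.** *The tuple $T$ has order $a$ if $(1-\phi)^a(\mathbf 1)\ge0$. The positive square root of this operator is denoted by $\Delta$.*

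A tuple of order $1$ is a $d$-contraction. Conversely, if $T$ is any $d$-contraction on $H$, then $rT$ has order $1$ for $0<r<1$. From now on $T$ has order $a$, so that
$$(1-\phi)^{-a}(\Delta^2)=\mathbf 1. \tag{1.3}$$
For $a=1$ this is the telescoping identity $\sum_k\phi^k(\Delta^2)=\mathbf 1$.

Let $E$ be a Hilbert space. For an $E$-valued power series $f=\sum f_\alpha z^\alpha$ put
$$\|f\|_{(a)}^2=\sum_\alpha\frac{\alpha!}{|\alpha|!\,[a]_{|\alpha|}}\,\|f_\alpha\|^2 .$$
The scalar series of finite norm form the space $H^2_{(a)}$ with kernel $(1-\langle z,w\rangle)^{-a}$. In particular $H^2_{(1)}=H^2$.

We write $\|f\|_q$ for the $L^q$ norm with respect to normalized surface measure $\sigma$ on $\partial B_d$. If $f$ is homogeneous of degree $k$, then
$$\|f\|_2^2=\|f\|_{(1)}^2/[d]_k \tag{1.4}$$
(see [4, Proposition 5.7]).

Let $\mathcal O(E)$ be the space of $E$-valued functions holomorphic near $\overline{B_d}$. For $f\in\mathcal O(H)$ and $\xi\in H$ define
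$$Uf=\sum_k\sum_{|\alpha|=k}T^\alpha\Delta f_\alpha,\qquad \hat\xi(z)=\Delta R_a(z)^*\xi .$$
The series converges by (1.1), (1.4) and the decay of $\phi^k$. The following is the standard dilation of [3], [4] and [11].

**Proposition 1.5.** *For every polynomial $p$ we have $U(pf)=p(T)Uf$. Moreover, $U\hat\xi=\xi$ and $\|\hat\xi\|_{(a)}=\|\xi\|$.*

*Proof.* The first assertion is clear. For $|\alpha|=k$, the coefficient of $z^\alpha$ in $\hat\xi$ is $[a]_k\frac{k!}{\alpha!}\Delta T^{*\alpha}\xi$. Hence (1.1) gives
$$U\hat\xi=\sum_k[a]_k\,\phi^k(\Delta^2)\xi,\qquad \|\hat\xi\|_{(a)}^2=\sum_k[a]_k\langle\phi^k(\Delta^2)\xi,\xi\rangle .$$
Now apply (1.3). ∎

Thus $p(T)\xi=U(p\hat\xi)$. We shall estimate $U$ in a norm on which $p$ acts with bound $\|p\|_\infty$.

## 2. Resolvent integrals

For $\gamma>d$ put $c_\gamma=\Gamma(\gamma)/(d!\,\Gamma(\gamma-d))$. The monomials are orthogonal for the probability measure $c_\gamma(1-|z|^2)^\gamma d\tau$, and $z^\alpha$ has squared norm $\alpha!/(k!\,[\gamma]_k)$, where $k=|\alpha|$ (see [18, Chapter 1]). Expanding $T(z)^k$, we obtain
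$$c_\gamma\int R_s(z)\,z^\alpha\,(1-|z|^2)^\gamma\,d\tau=\frac{[s]_k}{[\gamma]_k}\,T^\alpha . \tag{2.1}$$
We draw two consequences. The first compares resolvent integrals with fractional powers of $1-\phi$.

**Proposition 2.2.** *Let $\gamma>d$ and $t>0$, and put $s=(\gamma+t)/2$. For every $X\ge0$,*
$$\int R_s(z)XR_s(z)^*(1-|z|^2)^\gamma\,d\tau\le L(\gamma,t)\,(1-\phi)^{-t}(X),$$
*where $L(\gamma,t)=d!\,\Gamma(\gamma-d)\Gamma(t)/\Gamma(s)^2$.*

*Proof.* Expand $R_s(z)^*$ in monomials and use (2.1) and (1.1). The left side becomes
$$c_\gamma^{-1}\sum_k\frac{[s]_k^2}{[\gamma]_k}\,\phi^k(X).$$
Now
$$\frac{[s]_k^2}{[\gamma]_k[t]_k}=\frac{\Gamma(\gamma)\Gamma(t)}{\Gamma(s)^2}\cdot\frac{\Gamma(s+k)^2}{\Gamma(\gamma+k)\Gamma(t+k)} .$$
The last factor is at most $1$, because $\log\Gamma$ is convex. ∎

The second consequence is a reproducing formula, of a kind familiar from [17]. Let $N=\sum_i z_i\,\partial/\partial z_i$ be the number operator.

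**Proposition 2.3.** *Put $m=d+a$ and $\kappa=\Gamma(m)/(d!\,\Gamma(a+1))$. For $f\in\mathcal O(H)$,*
$$Uf=\kappa\int R_m(z)\,\Delta\,(mf+Nf)(z)\,(1-|z|^2)^{m+1}\,d\tau .$$

*Proof.* We have $\kappa=c_{m+1}/m$ and $[m+1]_k=[m]_k(m+k)/m$. By (2.1), the term $f_\alpha z^\alpha$ therefore contributes exactly $T^\alpha\Delta f_\alpha$ to the right side. ∎

## 3. Trace and rank

Put
$$L_1=L\big(d+\tfrac a2,\tfrac a2\big),\qquad L_2=L(2d+a,a).$$

**Theorem 3.1.** *For a unit vector $\eta\in H$ let*
$$h(z)=(1-|z|^2)^{d+a/2}\,\|\Delta R_{d+a}(z)^*\eta\| .$$
*Then*
$$\int h^2\,d\tau\le L_2,\qquad \int h\,d\tau\le L_1(\dim M_\eta)^{1/2}.$$

*Proof.* The first estimate follows from (1.3) and Proposition 2.2, with $\gamma=2d+a$, $t=a$ and $X=\Delta^2$.

For the second, put $s=(d+a)/2$ and $d\mu=(1-|z|^2)^{d+a/2}d\tau$. Consider the positive map
$$\Theta(X)=\int R_s(z)XR_s(z)^*\,d\mu .$$
Proposition 2.2 gives $\Theta(X)\le L_1(1-\phi)^{-a/2}(X)$ for $X\ge0$. Applying this twice, and then (1.3), we find that
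$$\Theta^2(\Delta^2)\le L_1^2\,\mathbf 1. \tag{3.2}$$

Let $u(z)=R_s(z)^*\eta$. Its Taylor coefficients are nonzero multiples of the vectors $T^{*\alpha}\eta$, so its values span $M_\eta$. Hence the positive operator $Y$ defined by
$$Y\xi=\int\langle\xi,u(z)\rangle\,u(z)\,d\mu$$
has range $M_\eta$. Let $Y^{-1/2}$ be the inverse of $Y^{1/2}$ on that space. Since $R_{d+a}=R_s^2$, we can factor
$$\Delta R_{d+a}(z)^*\eta=\big(\Delta R_s(z)^*Y^{1/2}\big)\big(Y^{-1/2}u(z)\big). \tag{3.3}$$

The second factor is measured by a rank. The operator $Y^{-1/2}YY^{-1/2}$ is the identity on $M_\eta$, so
$$\int\|Y^{-1/2}u(z)\|^2\,d\mu=\operatorname{rank}Y=\dim M_\eta .$$

The first factor is measured by a trace. Using the Hilbert–Schmidt norm and (3.2),
$$
\begin{aligned}
\int\|\Delta R_s(z)^*Y^{1/2}\|_{HS}^2\,d\mu
&=\operatorname{trace}\big(Y\,\Theta(\Delta^2)\big)\\
&=\int\langle\Theta(\Delta^2)u(z),u(z)\rangle\,d\mu\\
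&=\langle\Theta^2(\Delta^2)\eta,\eta\rangle\le L_1^2 .
\end{aligned}
$$

The integral $\int h\,d\tau$ is the $\mu$-integral of the norm of (3.3). The Schwarz inequality completes the proof. ∎

*Proof of Theorem D.* Take $a=1$. Then $L_2=1$. With $x=(d+1)/2$, the duplication formula gives
$$L_1=\frac{\pi\,d!}{\Gamma(x)^2}=2^d\sqrt\pi\;\frac{\Gamma(x+1/2)}{\Gamma(x)} .$$
Since $\Gamma(x+1/2)^2\le\Gamma(x)\Gamma(x+1)=x\,\Gamma(x)^2$, we obtain
$$L_1\le2^d\sqrt{\pi(d+1)/2}, \tag{3.4}$$
as required. ∎

**Remark 3.5.** The operator $Y$ is adapted to $T$ and $\eta$, and no estimate of $Y^{-1}$ is needed. This is why the bound does not depend on the separation of the eigenvalues, or on their distance from the sphere.

## 4. Boundary estimates

We require two known inequalities. We include proofs, because the constants must not depend on the dimension of the coefficient space $E$. The first is due to Littlewood and Paley.

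**Lemma 4.1.** *For $2\le q<\infty$, $m>0$ and $f\in\mathcal O(E)$,*
$$\Big(\int\|mf+Nf\|^q(1-|z|^2)^{q-1}\,dv\Big)^{1/q}\le(m+d^{1/q})\,\|f\|_q .$$

*Proof.* Let $dA$ be normalized area on the unit disk, and $d\omega$ normalized length on the circle. For an $E$-valued function $F$ on the circle put
$$DF(\lambda)=(1-|\lambda|^2)\int\frac{\bar\omega F(\omega)}{(1-\bar\omega\lambda)^2}\,d\omega .$$
The map $D$ is a contraction from $L^\infty$ to $L^\infty$. In terms of the Fourier coefficients $F_k$ of $F$,
$$\int\|DF\|^2\,\frac{dA}{1-|\lambda|^2}=\sum_{k\ge1}\frac{k}{k+1}\|F_k\|^2 ,$$
so $D$ is also a contraction between the corresponding $L^2$ spaces. By the Riesz–Thorin theorem it is a contraction on $L^q$. For holomorphic $F$ this says
$$\int\|F'(\lambda)\|^q(1-|\lambda|^2)^{q-1}\,dA\le\int\|F(\omega)\|^q\,d\omega .$$

Apply this to the slices $F(\lambda)=f(\lambda\zeta)$, for which $(Nf)(\lambda\zeta)=\lambda F'(\lambda)$. In the coordinates $z=\lambda\zeta$, volume is $d\,|\lambda|^{2d-2}\,dA\,d\sigma$. Hence
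$$\int\|Nf\|^q(1-|z|^2)^{q-1}\,dv\le d\,\|f\|_q^q .$$
Subharmonicity gives $\int\|f\|^q\,dv\le\|f\|_q^q$, and the triangle inequality finishes the proof. ∎

The second inequality strengthens the inclusion of $H^2$ in the Hardy space. Its contractive form goes back to Burbea [5].

**Lemma 4.2.** *Let $q=2d/a$. There is a constant $S$, depending only on $d$ and $a$, such that $\|f\|_q\le S\|f\|_{(a)}$ for $f\in\mathcal O(E)$. If $d/a$ is an integer, one may take $S=1$.*

*Proof.* Suppose that $j=d/a$ is an integer. Let $f_k$ be the homogeneous components of $f$, and let $g_k$ be those of $g(z)=f(z)^{\otimes j}$.

For homogeneous polynomials, $\|\cdot\|_{(1)}$ is the Hilbert norm of symmetric tensors, and multiplication is symmetrization. Therefore
$$\|g_k\|_{(1)}\le\sum_{k_1+\dots+k_j=k}\ \prod_i\|f_{k_i}\|_{(1)} .$$
Over the same index set, $\sum\prod_i[a]_{k_i}=[d]_k$. The Schwarz inequality gives
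$$\frac{\|g_k\|_{(1)}^2}{[d]_k}\le\sum_{k_1+\dots+k_j=k}\ \prod_i\frac{\|f_{k_i}\|_{(1)}^2}{[a]_{k_i}} .$$
Sum over $k$ and use (1.4). This yields $\|f\|_{2j}^{2j}=\|g\|_2^2\le\|f\|_{(a)}^{2j}$.

In general, $a$ lies between $d/(j+1)$ and $d/j$ for some $j\ge1$. The norm $\|\cdot\|_{(a)}$ is a weighted $\ell^2$ norm with weights comparable to $(k+1)^{1-a}$, and $1/q$ is linear in $a$. The assertion follows by complex interpolation. ∎

## 5. The von Neumann inequality

Throughout this section $n=\dim H$, $q=2d/a$ and $m=d+a$. The main estimate says that the dilation map extends from $H^2_{(a)}\otimes H$ to a Hardy space, with controlled norm.

**Theorem 5.1.** *For every $f\in\mathcal O(H)$,*
$$\|Uf\|\le K\,n^{\frac{d-a}{2d}}\,\|f\|_q,\qquad K=\kappa\,(m+d^{1/q})\,L_1^{1-a/d}L_2^{a/2d}.$$

*Proof.* Let $\eta$ be a unit vector, and let $h$ be the function of Theorem 3.1. By Proposition 2.3,
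$$|\langle Uf,\eta\rangle|\le\kappa\int(1-|z|^2)^{1+a/2}\,\|mf+Nf\|\;h\,d\tau .$$
Our choice of $q$ gives
$$(1-|z|^2)^{(1+a/2)q}\,d\tau=(1-|z|^2)^{q-1}\,dv .$$
Let $q'$ be the conjugate exponent. Hölder's inequality and Lemma 4.1 imply
$$|\langle Uf,\eta\rangle|\le\kappa\,(m+d^{1/q})\,\|f\|_q\,\|h\|_{L^{q'}(\tau)} .$$
With $\theta=1-a/d$ we have $1/q'=\theta+(1-\theta)/2$. Hence Theorem 3.1 gives
$$\|h\|_{L^{q'}(\tau)}\le\|h\|_{L^1(\tau)}^{\theta}\,\|h\|_{L^2(\tau)}^{1-\theta}\le\big(L_1\sqrt n\,\big)^{1-a/d}L_2^{a/2d}.$$
Taking the supremum over $\eta$ proves the theorem. ∎

Since $p(T)\xi=U(p\hat\xi)$, Theorem 5.1 and Lemma 4.2 already give the scalar inequality. To treat matrices of polynomials we use a standard Gaussian averaging argument, which costs nothing in $n$.

**Theorem 5.2.** *For every matrix $P=(p_{ij})$ of polynomials,*
$$\|P(T)\|\le \Gamma(1+q/2)^{1/q}\,S\,K\,n^{\frac{d-a}{2d}}\,\|P\|_\infty .$$

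*Proof.* Put $A=Kn^{(d-a)/2d}$ and $G=\Gamma(1+q/2)^{1/q}$. Let $g_i$ be independent standard complex Gaussian variables, so that $G$ is the $L^q$ norm of $g_1$.

Let $x_i$ be finitely many vectors in $H$. Expanding in an orthonormal basis and using Minkowski's inequality in $L^{q/2}$, we get
$$\Big(\mathbb E\,\Big\|\sum_i g_ix_i\Big\|^q\Big)^{2/q}\le G^2\sum_i\|x_i\|^2 .$$
Hence, for $f_i\in\mathcal O(H)$, Theorem 5.1 gives
$$
\begin{aligned}
\sum_i\|Uf_i\|^2&=\mathbb E\,\Big\|U\sum_i g_if_i\Big\|^2\\
&\le A^2\Big(\mathbb E\,\Big\|\sum_i g_if_i\Big\|_q^q\Big)^{2/q}
\le A^2G^2\,\Big\|\bigoplus_i f_i\Big\|_q^2 .
\end{aligned}\tag{5.3}
$$

Given $\xi=\bigoplus_j\xi_j$, take $f_i=\sum_jp_{ij}\hat\xi_j$. Proposition 1.5 shows that $\bigoplus_iUf_i=P(T)\xi$. By Lemma 4.2 and Proposition 1.5,
$$\Big\|\bigoplus_i f_i\Big\|_q\le\|P\|_\infty\Big\|\bigoplus_j\hat\xi_j\Big\|_q\le S\,\|P\|_\infty\|\xi\| .$$
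Substituting in (5.3) proves the theorem. ∎

This gives the upper bound in Theorem F.

*Proof of Theorem A.* Apply Theorem 5.2 to $rT$ with $a=1$, and let $r\uparrow1$. In this case
$$\kappa=L_2=S=1,\qquad G=(d!)^{1/2d}\le\sqrt d,\qquad m+d^{1/q}\le d+3 .$$
By (3.4), the constant in front of $n^{(d-1)/2d}$ is at most
$$\sqrt d\,(d+3)\,2^{d-1}\sqrt{\pi(d+1)/2}\le(d+2)^22^d. \qquad ∎$$

## 6. Applications: similarity and interpolation

A $d$-contraction need not have a normal dilation on the sphere. In finite dimensions, a similarity of moderate size supplies one.

**Corollary 6.1.** *Let $T$ be a $d$-contraction on a space $H$ of dimension $n$. There are an invertible operator $V$ on $H$ and commuting normal operators $W_1,\dots,W_d$ on a larger space, with $\sum W_i^*W_i=\mathbf 1$, such that*
$$V^{-1}p(T)V=P_H\,p(W)|_H\quad\text{for all polynomials }p,$$
*and $\|V\|\|V^{-1}\|\le(d+2)^22^dn^{(d-1)/2d}$.*

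*Proof.* Theorem A bounds the completely bounded norm of $p\mapsto p(T)$ on the ball algebra. By Paulsen's theorem, a unital completely bounded homomorphism is similar to a completely contractive one, with condition number equal to its completely bounded norm. By Arveson's dilation theorem, a unital completely contractive representation of the ball algebra dilates to a $*$-representation of $C(\partial B_d)$. Both results are in [13, Chapters 7 and 9]. ∎

Any such $V$ gives $\|p(T)\|\le\|V\|\|V^{-1}\|\|p\|_\infty$. Theorem B therefore shows that the order of growth in Corollary 6.1 is best possible.

We turn to interpolation. For a finite set $\Lambda\subseteq B_d$, let $H_\Lambda\subseteq H^2$ be the span of the kernels
$$u_\lambda(z)=(1-\langle z,\lambda\rangle)^{-1},\qquad\lambda\in\Lambda .$$
Let $T_\Lambda$ be the compression of the coordinate multiplications to $H_\Lambda$. This is a $d$-contraction. For any function $f$ on $\Lambda$, define $f(T_\Lambda)$ by $f(T_\Lambda)^*u_\lambda=\overline{f(\lambda)}u_\lambda$.

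The Pick theorem for $H^2$ ([1], [6]) says that $\|f(T_\Lambda)\|$ is the least norm of a multiplier agreeing with $f$ on $\Lambda$. Equivalently, it is the least $t\ge0$ such that
$$\left(\frac{t^2-f(\lambda)\overline{f(\lambda')}}{1-\langle\lambda,\lambda'\rangle}\right)_{\lambda,\lambda'\in\Lambda}\ge0 . \tag{6.2}$$

*Proof of the estimate in Theorem E.* The Fejér means of the homogeneous expansion of $f$ are polynomials bounded by $\|f\|_\infty$, and they converge to $f$ on $\Lambda$. Apply Theorem A to these polynomials and $T_\Lambda$, and pass to the limit. ∎

Sharpness is proved in Example 7.3.

**Remark 6.3.** Multiplier norms dominate supremum norms. So for data on $n$ points, the Pick matrix (6.2) determines the least norm of an $H^\infty(B_d)$ interpolant to within a factor of order $n^{(d-1)/2d}$.

## 7. Examples

All of the examples come from one construction. For a nonzero homogeneous polynomial $g$, let $\mathcal D(g)$ be the span of $g$ and its partial derivatives of all orders.

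**Lemma 7.1.** *Let $T$ be the compression to $\mathcal D(g)$ of the coordinate multiplications of $H^2_{(a)}$. Then $T$ has order $a$, and $\|g(T)\|\ge\|g\|_{(a)}$.*

*Proof.* On homogeneous polynomials of degree $k\ge1$, the adjoint of multiplication by $z_i$ is $(k+a-1)^{-1}\partial/\partial z_i$. Hence $\mathcal D(g)$ is invariant under these adjoints, and $T$ is a commuting nilpotent tuple.

The space $\mathcal D(g)$ contains the constant $1$, and $p(T)1$ is the projection of $p$ onto $\mathcal D(g)$. In particular $g(T)1=g$, which proves the inequality.

Let $E_0$ be the projection onto the constants. The functions $\big([a]_{|\alpha|}\,|\alpha|!/\alpha!\big)^{1/2}z^\alpha$ form an orthonormal basis of $H^2_{(a)}$. By (1.1) it follows that $(1-\phi)^{-a}(E_0)=\mathbf 1$. Thus $(1-\phi)^a(\mathbf 1)=E_0\ge0$. ∎

Ryll and Wojtaszczyk [16] proved that in every degree $k$ there is a homogeneous polynomial $p_k$ in $d$ variables with
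$$\|p_k\|_\infty=1,\qquad\|p_k\|_2\ge\sqrt\pi\,2^{-d}. \tag{7.2}$$

*Proof of Theorem B and of the lower bound in Theorem F.* Choose $k\ge0$ with
$$\binom{k+d}{d}\le n<\binom{k+1+d}{d}.$$
Then $\dim\mathcal D(p_k)\le n$. By Lemma 7.1, (1.4) and (7.2), the corresponding tuple satisfies
$$\|p_k(T)\|^2\ge\pi\,4^{-d}\,[d]_k/[a]_k .$$
Since $[d]_k/[a]_k\asymp(k+1)^{d-a}$ and $n\asymp(k+1)^d$, this proves the lower bound in Theorem F.

For Theorem B take $a=1$, so that $[a]_k=1$. We have $n<\prod_{i=1}^d\big(1+\frac{k+1}i\big)$, and the last factor is the smallest. Hence
$$n^{\frac{d-1}{d}}\le\prod_{i=1}^{d-1}\Big(1+\frac{k+1}{i}\Big)\le\prod_{i=1}^{d-1}\Big(1+\frac1i\Big)\Big(1+\frac ki\Big)=d\,[d]_k ,$$
and Theorem B follows. ∎

**Example 7.3.** The same growth occurs for interpolation at distinct points. Keep $k$ as above. Choose a set $\Lambda\subseteq B_d$ of $\binom{k+d}d$ points on which no nonzero polynomial of degree at most $k$ vanishes.

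For $|\alpha|\le k$ there are scalars $b_\lambda$ with $\sum_\lambda b_\lambda\bar\lambda^\beta=\delta_{\alpha\beta}$ for all $|\beta|\le k$. As $\epsilon\to0$,
$$\epsilon^{-|\alpha|}\sum_\lambda b_\lambda u_{\epsilon\lambda}\longrightarrow\frac{|\alpha|!}{\alpha!}\,z^\alpha\quad\text{in }H^2 .$$
The dimensions agree, so the projections onto $H_{\epsilon\Lambda}$ converge in norm to the projection onto the polynomials of degree at most $k$. Therefore
$$\liminf_{\epsilon\to0}\|p_k(T_{\epsilon\Lambda})\|\ge\|p_k\|_{(1)}\ge2^{-d}\sqrt{\pi/d}\;n^{\frac{d-1}{2d}} .$$
Adding points to the set can only increase the least multiplier norm. This completes the proof of Theorem E.

When $d$ is large compared with $\log n$, determinants do much better than the polynomials $p_k$. They have remarkably few independent derivatives, a fact familiar in algebraic complexity (compare [12]).

**Proposition 7.4.** *Let $k,r\ge1$. If $d\ge rk^2$ and $n\ge\binom{2k}{k}^r$, then*
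$$C_{d,n}^2\ge(k!)^r\,\frac{(rk)^{rk}}{(rk)!}\ge(k!)^r .$$

*Proof.* Let $g=\det X_1\cdots\det X_r$, where the entries of the $k\times k$ matrices $X_i$ are distinct coordinates of $\mathbb C^d$. The space $\mathcal D(g)$ is spanned by products containing one minor of each $X_i$, the empty minor included. Hence
$$\dim\mathcal D(g)\le\Big(\sum_j\binom kj^2\Big)^r=\binom{2k}k^r .$$

The polynomial $g$ is a signed sum of $(k!)^r$ distinct squarefree monomials of degree $rk$. Thus $\|g\|_{(1)}^2=(k!)^r/(rk)!$.

Finally, $|g|^2$ is the product of the squares of the $rk$ singular values of the $X_i$. On $B_d$ these squares have sum at most $1$, so $\|g\|_\infty^2\le(rk)^{-rk}$. Now apply Lemma 7.1. ∎

Taking $k=1$, $r=d$ and $n=2^d$ gives
$$C_{d,n}^2/n\ge\frac{(e/2)^d}{e\sqrt d}.$$
So a factor exponential in $d$ is unavoidable in Theorem A.

*Proof of Theorem C.* If $d(n)=O(\log n)$, Theorem A gives a polynomial bound.

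Otherwise, fix $k$. For infinitely many $n$ we have $d(n)\ge k\log_4n$. For large such $n$, put $r=\lfloor k^{-1}\log_4n\rfloor$. Then $rk^2\le d(n)$ and $\binom{2k}k^r\le4^{rk}\le n$. Proposition 7.4 gives
$$\limsup_{n\to\infty}\frac{\log C_{d(n),n}}{\log n}\ge\frac{\log k!}{2k\log4}.$$
The right side tends to infinity with $k$. ∎

**Remark 7.5.** We have $\sup_dC_{d,n}=C_{n,n}$. Indeed, to estimate $\|p(T)\xi\|$ we may restrict $T$ to the invariant subspace generated by $\xi$. The restriction is a $d$-contraction, and it generates an algebra of dimension at most $n$. After a unitary change of variables, at most $n$ of its components are nonzero.

Theorem A, and Proposition 7.4 with $r=1$, therefore give
$$n^{c\log\log n}\le\sup_dC_{d,n}\le(n+2)^2\,2^n\sqrt n$$
for large $n$, with an absolute constant $c>0$.

**Problem.** We have not been able to close this last gap. Is $\sup_dC_{d,n}\le n^{C\log\log n}$ for some constant $C$ and all large $n$?
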